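\documentclass{scrartcl}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\eqdist}{\stackrel{\mathrm{law}}{=}}
\DeclareMathOperator{\ran}{ran}

\title{Absolute Continuity of Solutions to Smoothing Equations without Moment Assumptions}
\author{Claude}
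\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the equation $X\eqdist\sum_{j\ge1}T_jX_j$ with random complex weights, $N$ of which are nonzero. We show that if $\E[N]>1$, then every nonconstant solution is absolutely continuous on the line or plane that it spans, apart from an atom at zero caused by extinction. No other hypothesis is needed, and $N$ may be infinite. This follows from a theorem on inhomogeneous equations in $\R^d$ with arbitrary, possibly singular, matrix weights. In the complex case we also find the optimal moment condition on $N$ under which a solution with finite $k$-th moment has a $C^{k-2}$ density away from the origin.
\end{abstract}

\section{Introduction}

Limit laws arising from branching random walks, P\'olya urns and recursive algorithms are often known only through a smoothing equation
\begin{equation}\label{eq:hom}
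X~\eqdist~\sum_{j\ge1}T_jX_j ,
\end{equation}
in which the $X_j$ are i.i.d.\ copies of $X$, independent of the weights $(T_j)_{j\ge1}$. Let $N$ be the number of nonzero weights. If $N=1$ and a random shift is added, the solutions include the Bernoulli convolutions, whose absolute continuity is a delicate arithmetic matter. If $\E[N]>1$, the equation involves true convolutions, and one expects a density even for discrete weights; see the introduction of \cite{DGK}. We prove that for complex weights the condition $\E[N]>1$ alone suffices, and we extend this to matrix weights.

For the limit of a Galton--Watson process with finite mean, absolute continuity is classical \cite{Athreya}. Nonnegative weights were treated by Biggins and Grey \cite{BG} and by Liu \cite{Liu}. Our starting point is the theorem of Damek and Mentemeier \cite{DM} for complex weights. They assume $1\le N<\infty$, $\E[N]>1$, $\E\sum_j|T_j|^\alpha=1$ for some $\alpha\in(1,2)$, and
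\begin{equation}\label{eq:DM}
\E[N^2]<\infty,\qquad \E\Big[N\sum_j\log_+|T_j|\Big]<\infty ,
\end{equation}
and prove that the $L^1$-limit $Z$ of the associated martingale has a density if it is not real-valued. Other solutions are then reached through the classification in \cite{MM}. For matrix weights, Leckey \cite{Leckey} obtains smooth densities under negative moment conditions on the smallest singular values. Mei and Liu \cite{ML} allow singular nonnegative matrices. They need $\E[N]<\infty$, a spectral condition, harmonic moments of the weights, and information on the support.

These proofs estimate the characteristic function of the solution, or its derivatives, and this is where moments enter. We instead discard an event of small probability. On its complement, the branching process contains a regularly branching subtree with controlled weights, and the conditional characteristic function decays like $\exp(-a|\xi|^\gamma)$. The event is built by the recursion that Pakes and Dekking \cite{PD} used to study regular subtrees of Galton--Watson trees. The estimate on it iterates the equation for characteristic functions, as in \cite{BG,Liu}. Singular matrices require a further argument, which shows that every surviving direction is carried by many branches.

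Section \ref{sect:results} contains the setup, the results and some examples. All proofs are in Section \ref{sect:proofs}.

\section{Statement of Results}\label{sect:results}

\subsection{Solutions to smoothing equations}

Let $T_j$ be random real $d\times d$ matrices and $C_j$ random vectors in $\R^d$, $j\ge1$, with an arbitrary joint law. Put $N:=\#\{j:T_j\ne0\}\le\infty$. A probability measure $\mu$ on $\R^d$ is a \emph{solution} of
\begin{equation}\label{eq:SE}
X~\eqdist~\sum_{j\ge1}(T_jX_j+C_j)
\end{equation}
if the series converges a.s.\ and has law $\mu$ when the $X_j$ are i.i.d.\ with law $\mu$ and independent of $(T_j,C_j)_{j\ge1}$. The equation is \emph{homogeneous} if all $C_j$ vanish. Complex weights are included through $\C\simeq\R^2$, and then the transpose $T_j^*$ is $\bar T_j$.

We call $\mu$ \emph{full} if it is not concentrated on an affine hyperplane, and write $\phi(\xi):=\E[e^{-\imag\ip{\xi,X}}]$. The Lebesgue measure on an affine subspace $A$ is denoted by $\lambda_A$; it is the unit mass if $A$ is a point. The orthogonal projection onto a linear subspace $U$ is $\Pi_U$.

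\subsubsection{The weighted branching process}

Let $\V:=\bigcup_{n\ge0}\N^n$ be the Ulam--Harris tree. Give its vertices independent copies $(T_j(v),C_j(v))_{j\ge1}$ of the coefficients, and set $L(\emptyset):=\mathrm{Id}$ and $L(vj):=L(v)T_j(v)$. Let $\cF_n$ be generated by the coefficients of the vertices with $|v|<n$.

Given a solution $\mu$, Kolmogorov's extension theorem provides random vectors $X(v)$ with law $\mu$ such that
\begin{equation}\label{eq:RTP}
X(v)=\sum_{j\ge1}\big(T_j(v)X(vj)+C_j(v)\big)\quad\text{a.s.},
\end{equation}
and such that the processes on the subtrees rooted in generation $n$ are independent copies of the whole process, independent of $\cF_n$. This is the recursive tree process of Aldous and Bandyopadhyay \cite{AB}. We put $X:=X(\emptyset)$ and take the probability space to be complete.

Define
\[
N_n(\xi):=\#\{|v|=n: L(v)^*\xi\neq0\},\qquad V_n:=\sum_{|v|=n}\ran L(v),\qquad V:=\bigcap_{n\ge0}V_n .
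\]
The subspaces $V_n$ decrease, so $V_n=V$ for all large $n$. Iterating \eqref{eq:RTP} and projecting onto $V_n^\perp$ shows that $X+V_n$ is $\cF_n$-measurable, and equals $V_n$ in the homogeneous case. Hence the affine subspace
\[
\cA:=X+V
\]
is determined by the coefficients, and $\cA=V$ in the homogeneous case. Our assumption on the coefficients is that every direction is supercritical:
\begin{equation}\tag{B}\label{B}
\text{there is }\ell\ge1\text{ such that }\E[N_\ell(\xi)]>1\text{ for all }\xi\neq0 .
\end{equation}

Suppose that each $T_j$ is either zero or invertible, as complex weights are. Then $N_n(\xi)$ is a Galton--Watson process for $\xi\ne0$, and \eqref{B} just says that $\E[N]>1$. Moreover, $V=\R^d$ on survival and $V=\{0\}$ on extinction. We write $q$ for the extinction probability.

For complex weights put $m(s):=\E\sum_j|T_j|^s$. If $m(1)<\infty$ and $\E\sum_jT_j=1$, then $Z_n:=\sum_{|v|=n}L(v)$ is a martingale. If it converges in $L^1$, its limit $Z$ solves \eqref{eq:hom} and has mean one, and $Z$ is constant only if $\sum_jT_j=1$ a.s.

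\subsection{Results}

\begin{theorem}\label{thm:complex}
Let the $T_j$ be complex with $1<\E[N]\le\infty$. Let $\mu$ be a solution of \eqref{eq:hom} that is not a point mass, and let $A$ be the affine hull of its support. Then
\[
\mu=q\,\delta_0+(1-q)f\,\lambda_A
\]
for a probability density $f$ on $A$. Unless all $T_j$ are a.s.\ real, $A=\C$. In particular, if $N\ge1$ a.s.\ and the weights are not a.s.\ all real, then every nonconstant solution is absolutely continuous on $\C$.
\end{theorem}

For $X=Z$ this is the main theorem of \cite{DM} without \eqref{eq:DM}, without the exponent $\alpha$, and without the restriction $1\le N<\infty$. The remaining hypotheses cannot be dropped: $\delta_0$ is always a solution, and every law solves $X\eqdist X_1$. Theorem \ref{thm:complex} is a consequence of the following general result.

\begin{theorem}\label{thm:main}
Assume \eqref{B}, and let $\mu$ be a full solution of \eqref{eq:SE}. Then the conditional law of $X$ given $\cA$ is a.s.\ absolutely continuous with respect to $\lambda_{\cA}$.
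\end{theorem}

\begin{corollary}\label{cor}
Let $\mu$ be a solution of \eqref{eq:SE}.
\begin{enumerate}
\item[(a)] Suppose that each $T_j$ is a.s.\ zero or invertible and that $\E[N]>1$. Then the law of $X$ given survival is absolutely continuous on the affine hull of the support of $\mu$.
\item[(b)] Suppose that $\mu$ is full and \eqref{B} holds. If $V_1=\R^d$ a.s., then $\mu$ is absolutely continuous.
\item[(c)] Suppose that $\mu$ is full, \eqref{B} holds, the equation is homogeneous, and each $T_j$ takes countably many values. Then the singular part of $\mu$ is $\P(X\in\cdot\,,V\ne\R^d)$. Thus $\mu$ is absolutely continuous if and only if $V_1=\R^d$ a.s.
\item[(d)] Suppose that $\mu$ is full, the equation is homogeneous, and $\sup_{|v|=n}\|L(v)\|\to0$ in probability. Then \eqref{B} holds automatically.
\end{enumerate}
\end{corollary}

The absolute continuity theorem of \cite{ML} assumes, among other things, that a.s.\ $N_1(\xi)\ge1$ for all $\xi\ne0$, that $\P(N_1(\xi)=1)<1$ for each $\xi\neq0$, and that the support contains $d$ linearly independent half-lines. These three conditions give $V_1=\R^d$, \eqref{B} and fullness. By (b), all the other assumptions made there can be omitted as far as absolute continuity is concerned.

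Moments do matter for the regularity of the density.

\begin{theorem}\label{thm:smooth}
In the situation of Theorem \ref{thm:complex}, let $A=\C$ and let $k\ge2$ be an integer. If $\E[N^{k/2}]<\infty$ and $\E|X|^k<\infty$, then $f$ has a version in $C^{k-2}(\C\setminus\{0\})$.
\end{theorem}

Thus a finite mean of $N$ and a finite variance of $X$ give continuity away from the origin. The closing remark of \cite{DM} obtains $C^{k-3}$ under $\E[N^k]<\infty$, $m(k)<\infty$ and $\E|Z|^k<\infty$. We make no claim that the condition on $X$ in Theorem \ref{thm:smooth} is optimal. The condition on $N$, however, cannot be relaxed to the corresponding tail bound, and the conclusion of Theorem \ref{thm:complex} cannot be strengthened to any local $L^p$ estimate.

\begin{proposition}\label{prop:sharp}
Each of the following occurs for some complex weights such that $2\le N<\infty$, $m(\alpha)=1$ for an $\alpha\in(1,2)$, and $Z_n$ converges in $L^2$ to a full limit $Z$ with density $f$.
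\begin{enumerate}
\item[(a)] $f\notin L^p(O)$ for every $p>1$ and every nonempty open set $O\subset\C$.
\item[(b)] For a prescribed integer $k\ge2$, we have $\E|Z|^k<\infty$ and $\P(N\ge t)=O(t^{-k/2})$, but no version of $f$ is $C^{k-2}$ near $1+\imag$.
\end{enumerate}
\end{proposition}

\subsection{Examples}

\subsubsection*{Biggins' martingale with complex parameter}

Take a supercritical branching random walk with first-generation positions $S(j)$. Let $T_j$ be $e^{-\beta S(j)}$ divided by $\E\sum_ie^{-\beta S(i)}$, where $\beta\in\C$ is such that this mean exists and is nonzero. Conditions for the $L^1$-convergence of $Z_n$ are given in \cite{Biggins} and, for boundary parameters, in \cite{KM}. Whenever this convergence holds, Theorem \ref{thm:complex} shows that $Z$ has a planar density on the survival event, unless the weights are a.s.\ real or a.s.\ sum to one. A particle may have infinitely many children.

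\subsubsection*{Systems of equations}

Multicolour urns lead to finite systems of equations of the type \eqref{eq:SE}; see \cite{Leckey}. Such a system can be written as one equation for the vector of independent solutions. Use independent coefficients for the different equations, and give each summand its own child, whose weight has a single nonzero block. Suppose that the original weights are zero or invertible, and that each equation has at least one nonzero weight a.s.\ and at least two with positive probability. Then $V_1$ is the whole space and \eqref{B} holds with $\ell=1$. By Corollary \ref{cor}(b), every solution with full components is absolutely continuous.

\subsubsection*{Weights of rank one}

The support of the following model is determined in \cite{ML}, but the density theorem there does not cover it. Let $x_1=(1,1)^*$ and $x_2=(1,2)^*$, let $N=2$, and let $T_1,T_2$ be independent and uniform on $\{\frac15x_1x_1^*,\frac15x_2x_1^*\}$. Here $N_2(\xi)=2N_1(\xi)$, so \eqref{B} holds with $\ell=2$, and $V=V_1$. By Theorem \ref{thm:main}, a full solution of \eqref{eq:hom} is the sum of three measures. One has mass $1/2$ and a planar density. The other two have mass $1/4$ each and densities on the lines $\R x_1$ and $\R x_2$.

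\section{Proofs}\label{sect:proofs}

We begin with two observations. First, let $S$ be a finite set of vertices in generation $n$. Changing finitely many terms does not affect the convergence of a series, so \eqref{eq:RTP} gives
\begin{equation}\label{eq:split}
X=\sum_{v\in S}L(v)X(v)+Y_S,
\end{equation}
where $Y_S$ is measurable with respect to $\cF_n$ and the $X(u)$ with $|u|=n$, $u\notin S$.

Second, let $Q(Y,h):=\sup_x\P(x\le Y\le x+h)$. If $\mu$ is full, there are $h,c_0>0$ with
\begin{equation}\label{eq:conc}
Q\big(\ip{\zeta,X},h|\zeta|\big)\le1-c_0\qquad\text{for all }\zeta\neq0 .
\end{equation}
Indeed, take affinely independent points $x_0,\dots,x_d$ of the support, and $h>0$ such that $\max_i|\ip{\zeta,x_i-x_0}|\ge4h|\zeta|$ for all $\zeta$. Every slab of width $h$ then misses one of the balls of radius $h$ around the $x_i$.

Assuming Theorem \ref{thm:main}, we can now derive its consequences.

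\begin{proof}[Proof of Corollary \ref{cor} and Theorem \ref{thm:complex}]
(a) Write the affine hull as $a+H$ with $H$ linear and $a\perp H$. We may assume $H\neq\{0\}$. Since $\Pi_{H^\perp}X=a$, conditional independence shows that each $\Pi_{H^\perp}T_jX(j)$ is a.s.\ constant given $\cF_1$. Hence $T_jH\subset H$ a.s. Therefore $\Pi_HX=X-a$ is a full solution of an equation on $H$, with weights $T_j|_H$ and shifts $\Pi_H(T_ja+C_j)$. The new weights are invertible exactly when $T_j\neq0$, so Theorem \ref{thm:main} gives (a).

Theorem \ref{thm:complex} follows, because $X\in V=\{0\}$ on extinction and because a nonreal weight leaves no line $H$ invariant.

(b) If $V_1=\R^d$ a.s., then by induction $V_n=\R^d$ a.s.\ for every $n$. So $\cA=\R^d$.

(c) The subspace $V$ is a finite sum of ranges of matrices $L(v)$, so it takes countably many values. Since $X\in V$, the law of $X$ on $\{V\neq\R^d\}$ is carried by a Lebesgue null set. On the complement Theorem \ref{thm:main} applies.

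(d) Fix $K>2/c_0$. For $|\xi|=1$ and $\eta>0$,
\[
\P\big(N_n(\xi)\le K,\ |\ip{\xi,X}|>h/2\big)\le\P\Big(\sup_{|v|=n}\|L(v)\|>\eta\Big)+K\,\P\Big(|X|>\frac{h}{2K\eta}\Big).
\]
The right side is less than $c_0/2$ if we choose first $\eta$ small and then $n$ large. By \eqref{eq:conc}, $\P(N_n(\xi)>K)\ge c_0/2$ for all $\xi\ne0$, which implies \eqref{B}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Throughout this subsection \eqref{B} holds and $\mu$ is full. We write $V(v)$, $W(v)$, $\cG(v)$ for the analogues, in the subtree rooted at $v$, of the objects $V$, $W$, $\cG$.

The first lemma replaces all moment assumptions: the existence of a full solution forces most weights to be small.

\begin{lemma}\label{lem:large}
The random variables $\Lambda_n:=\#\{|v|=n:\|L(v)\|>1/2\}$, $n\ge1$, are a.s.\ finite and form a tight family.
\end{lemma}

\begin{proof}
The Kolmogorov--Rogozin inequality \cite{Rogozin} states that for independent real $Y_1,\dots,Y_K$ and $h'>0$,
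\[
Q\Big(\sum_iY_i,h'\Big)\le c_1\Big(\sum_i\big(1-Q(Y_i,h')\big)\Big)^{-1/2},
\]
where $c_1$ is an absolute constant. On $\{\Lambda_n\ge dK\}$ there are a coordinate vector $e$ and $K$ vertices of generation $n$ with $|L(v)^*e|>1/(2\sqrt d)$. Condition on $\cF_n$, and apply the inequality with $h'=h/(2\sqrt d)$ to the variables $\ip{L(v)^*e,X(v)}$. By \eqref{eq:split} and \eqref{eq:conc}, for every $R>0$,
\[
\P(\Lambda_n\ge dK)\le\P(|X|>R)+c_1(1+2R/h')(c_0K)^{-1/2}.
\]
The bound does not depend on $n$. Let $K\to\infty$ and then $R\to\infty$.
\end{proof}

\subsubsection*{Surviving directions}

The next three lemmas concern only the weights. In the first, a sum of subspaces is random, and an index is called \emph{essential} if omitting its summand changes the sum.

\begin{lemma}\label{lem:essential}
Let $(A_i)$ be a countable family of fixed $d\times d$ matrices. Let $(U_i)$ be independent random subspaces with $\P(\zeta\not\perp U_i)\ge p$ for all $i$ and $\zeta\ne0$. Then $\Sigma:=\sum_iA_iU_i$ has at most $d$ essential indices, and
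\[
p\,\E\,\#\{i:\ran A_i\not\subset\Sigma\}\le\E\,\#\{\text{essential indices}\}\le d .
\]
\end{lemma}

\begin{proof}
Some set of at most $d$ summands spans $\Sigma$, and it must contain all essential ones. Let $\Sigma_i$ be the sum with $i$ omitted. If $\ran A_i\not\subset\Sigma_i$, there is $\xi\perp\Sigma_i$ with $A_i^*\xi\ne0$. Given $\Sigma_i$, we then have $\xi\not\perp A_iU_i$ with probability at least $p$, and in that case $i$ is essential. Hence $\P(i\text{ is essential})\ge p\,\P(\ran A_i\not\subset\Sigma)$. Sum over $i$.
\end{proof}

Let $\T_\xi$ be the tree $\{v:L(v)^*\xi\ne0\}$. Along an infinite ray $r$ of $\V$, the ranges of $L(v)$ decrease and so stabilize at a subspace $I(r)$. The ray lies in $\T_\xi$ if and only if $\xi\not\perp I(r)$. For each realization, $I$ takes only countably many values, all of the form $\ran L(v)$. Let $W$ be the sum of those values that are taken by uncountably many rays. The event that $\ran L(v)$ is such a value is analytic \cite[Theorem 29.19]{Kechris}, so $W$ is measurable. Clearly $W\subset V$, and
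\begin{equation}\label{eq:Wchar}
\xi\not\perp W\quad\Longleftrightarrow\quad\T_\xi\text{ has uncountably many rays.}
\end{equation}
Since every generation is countable, \eqref{eq:Wchar} gives
\begin{equation}\label{eq:Wrec}
W=\sum_{|v|=n}L(v)W(v)\qquad\text{for all }n.
\end{equation}

\begin{lemma}\label{lem:p}
There is $p>0$ such that $\P(\xi\not\perp W)\ge p$ for all $\xi\ne0$.
\end{lemma}

\begin{proof}
By Fatou's lemma, $\xi\mapsto\E[N_\ell(\xi)\wedge K]$ is lower semicontinuous. The open sets on which this function exceeds $1+1/K$ increase with $K$ and, by \eqref{B}, cover the unit sphere. Fix $K\ge2$ such that $\E[N_\ell(\xi)\wedge K]>1+1/K$ for all $\xi\ne0$.

Mark the vertices, independently of each other and of the weights, with probability $(2K+1)/(2K+2)$. Define a population in the generations $0,\ell,2\ell,\dots$, starting from the root. A member $v$ selects its first $K$ descendants in $\T_\xi$ in generation $|v|+\ell$, or all of them if there are fewer. Its offspring are the marked ones among these. Given the past, the members reproduce independently, and each offspring number $Y$ satisfies $Y\le K$ and $\E[Y]\ge1+1/(2K)$. For $p:=K^{-3}$ we get
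\[
\E\big[(1-p)^Y\big]\le1-p\,\E[Y]+\tfrac12p^2K^2\le1-p .
\]
By induction, and uniformly in $\xi$, the population dies out within any given number of steps with probability at most $1-p$.

By K\H{o}nig's lemma, with probability at least $p$ the tree $\T_\xi$ therefore has a ray that is marked in all generations $\ell,2\ell,\dots$ Given the weights, any one ray has this property with probability zero. So $\T_\xi$ has uncountably many rays with probability at least $p$.
\end{proof}

\begin{lemma}\label{lem:robust}
Almost surely, $V=W$ and $M_n:=\min\{N_n(\xi):\xi\in V_n\setminus\{0\}\}\to\infty$, where $\min\emptyset:=\infty$.
\end{lemma}

\begin{proof}
Put $\hat N_n(\xi):=\#\{|v|=n:\xi\not\perp L(v)W(v)\}\le N_n(\xi)$. This counts the vertices through which uncountably many rays of $\T_\xi$ pass. Such vertices form a subtree without leaves, so $\hat N_n(\xi)$ is nondecreasing in $n$.

If $\hat N_n(\xi)$ stays bounded, this subtree has finitely many rays. Only countably many rays of $\T_\xi$ leave it, so $\xi\perp W$. Hence, for each $K$, the open sets $\{\xi:\hat N_n(\xi)\ge K\}$ increase with $n$ and cover the unit sphere of $W$. By compactness,
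\begin{equation}\label{eq:hatN}
\min\{\hat N_n(\xi):\xi\in W\setminus\{0\}\}\to\infty .
\end{equation}

Let $e_n\le d$ be the number of essential indices in \eqref{eq:Wrec}. If $e_n>0$, some nonzero $\xi\in W$ has $\hat N_n(\xi)\le1$. So $e_n\to0$ by \eqref{eq:hatN}. Lemmas \ref{lem:essential} and \ref{lem:p}, applied conditionally on $\cF_n$, give
\[
p\,\P(V_n\ne W)\le p\,\E\,\#\{|v|=n:\ran L(v)\not\subset W\}\le\E[e_n]\to0 .
\]
Since $W\subset V\subset V_n$, a.s.\ $V_n=V=W$ for all large $n$. Now \eqref{eq:hatN} shows that $M_n\to\infty$.
\end{proof}

\subsubsection*{An event of large probability}

Put $k_0:=\lceil4d/p\rceil$ and fix $0<\eps\le1/(4dk_0)$. Choose $b$ such that a $\mathrm{Bin}(b,1/4)$ variable is at most $1$ with probability at most $\eps/2$.

A \emph{frame} in generation $n$ is a set of at most $d$ vertices with $\|L(v)\|\le1/2$ for which the ranges of $L(v)$ span $V_n$. After the removal of fewer than $M_n$ vertices, the remaining ranges still span $V_n$. So if $M_n>\Lambda_n+dK$, we can pick $K$ disjoint frames one after another. (If $V_n=\{0\}$, we take empty frames and read $\max\emptyset$ as $0$.)

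By Lemmas \ref{lem:large} and \ref{lem:robust}, we can fix $n\ge1$ such that $bk_0+1$ disjoint frames exist with probability at least $1-\eps/4$. When they exist, choose them in an $\cF_n$-measurable way. Call one of them $F$, and group the others into \emph{blocks} $B_1,\dots,B_b$, each the union of $k_0$ frames.

Say that a block $B$ is \emph{$\delta$-spanning} if
\[
\max_{v\in B}\big|\Pi_{V(v)}L(v)^*\xi\big|\ge\delta|\xi|\qquad\text{for all }\xi\in V_n .
\]
This holds for some $\delta>0$ exactly when $\Sigma_B:=\sum_{v\in B}L(v)V(v)$ equals $V_n$. If $\Sigma_B\neq V_n$, each of the $k_0$ frames in $B$ contains a vertex with $\ran L(v)\not\subset\Sigma_B$. By Lemmas \ref{lem:essential} and \ref{lem:p} and Markov's inequality,
\[
\P(\Sigma_B\ne V_n\mid\cF_n)\le d/(pk_0)\le1/4 .
\]
Letting $\delta\downarrow0$, we therefore find $\delta\in(0,1/2)$ for which the following event $\cE\in\cF_n$ has probability at least $1-\eps/2$: the frames exist,
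\begin{equation}\label{eq:F}
\max_{u\in F}|L(u)^*\xi|\ge\delta|\xi|\qquad\text{for all }\xi\in V_n ,
\end{equation}
and $\P(B_i\text{ is $\delta$-spanning}\mid\cF_n)\ge1/2$ for $i=1,\dots,b$.

\begin{lemma}\label{lem:good}
There is an event $\cG$, determined by the weights, with $\P(\cG)\ge1-\eps$ and the following property. The event $\cG$ occurs if and only if $\cE$ occurs and there are at least two $\delta$-spanning blocks all of whose vertices $v$ satisfy $\cG(v)$. On $\cG$ we have $V=V_n$.
\end{lemma}

\begin{proof}
Let $\cG_0$ be the sure event. Define $\cG_{j+1}$ by the stated property, with $\cG_j(v)$ in place of $\cG(v)$. These events decrease.

Suppose that $\P(\cG_j)\ge1-\eps$. Given $\cF_n$, on $\cE$, the blocks meet the requirement independently, each with probability at least $1/2-dk_0\eps\ge1/4$. So $\P(\cG_{j+1}^c)\le\eps/2+\eps/2$.

The blocks are finite, so $\cG:=\bigcap_j\cG_j$ has the stated property. Finally, $L(v)V(v)\subset V$ for all $v$, so the existence of a $\delta$-spanning block implies $V=V_n$.
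\end{proof}

\subsubsection*{Decay of the conditional characteristic function}

Let $\cH$ be generated by $\cF_n$ together with $V(v)$ and $\mathbf 1_{\cG(v)}$ for the vertices $v$ in the blocks. Then $\cG\in\cH$. Let $\Phi$ be the characteristic function of a regular conditional law of $X$ given $\cH$.

\begin{lemma}\label{lem:decay}
There are constants $a,\gamma,t_0>0$ such that a.s.\ on $\cG$,
\begin{equation}\label{eq:decay}
|\Phi(\xi)|\le\exp\big(-a|\Pi_V\xi|^\gamma\big)\qquad\text{whenever }|\Pi_V\xi|\ge t_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi_U$ be the characteristic function of the law of $X$ given $\cG$ and $V=U$. On $\cG$ the subspace $V=V_n$ is $\cH$-measurable, so $\psi_V$ is the conditional expectation of $\Phi$ given $\cG$ and $V$. Thus, if \eqref{eq:decay} holds for $|\Pi_V\xi|$ in an interval, the same bound holds on that interval for $\psi_U$, for almost every $U$ under $\P(V\in\cdot\mid\cG)$. Continuity in $\xi$ lets us use one null set for all $\xi$.

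Given $\cH$, the $X(v)$ with $|v|=n$ are independent. For $u\in F$, the characteristic function of $X(u)$ is $\phi$. For a vertex $v$ in a block with $\cG(v)$, it is $\psi_{V(v)}$. We work on $\cG$ and put $t:=|\Pi_V\xi|$. Note that $L(v)^*\xi=L(v)^*\Pi_V\xi$ for $|v|=n$.

By \eqref{eq:split} and \eqref{eq:F}, there is $u\in F$ with
\begin{equation}\label{eq:start}
|\Phi(\xi)|\le|\phi(L(u)^*\xi)|,\qquad\delta t\le|L(u)^*\xi|\le t/2 .
\end{equation}
By \eqref{eq:split} and Lemma \ref{lem:good}, there are vertices $v_1,v_2$ in different blocks, satisfying $\cG(v_1)$ and $\cG(v_2)$, with
\begin{equation}\label{eq:step}
|\Phi(\xi)|\le\prod_{i=1}^2\big|\psi_{V(v_i)}(L(v_i)^*\xi)\big|,\qquad\delta t\le\big|\Pi_{V(v_i)}L(v_i)^*\xi\big|\le t/2 .
\end{equation}

Since $\mu$ is full, there is $r>0$ such that $|\phi(\zeta)|<1$ for $0<|\zeta|\le r$; see \cite[Lemma 1.3.15]{MS}. Define $\gamma$ by $2\delta^\gamma=1$, put $t_0:=\delta r$, and choose $a>0$ such that $|\phi(\zeta)|\le\exp(-ar^\gamma)$ for $\delta^2r\le|\zeta|\le r$. Then \eqref{eq:start} gives \eqref{eq:decay} for $t\in[\delta r,r]$.

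Suppose that \eqref{eq:decay} holds for $t\in[\delta r,2^jr]$, and let $t\in(r,2^{j+1}r]$. Then $[\delta t,t/2]\subset[\delta r,2^jr]$, so \eqref{eq:step} yields
\[
|\Phi(\xi)|\le\exp\big(-2a(\delta t)^\gamma\big)=\exp(-at^\gamma).
\]
Induction on $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On $\cG$ we have $\cA=X+V_n$, which is $\cH$-measurable. There the conditional law of $X$ given $\cH$ is carried by $\cA$, and $\Phi$ is integrable over $V$ by Lemma \ref{lem:decay}. By Fourier inversion, this law has a density with respect to $\lambda_\cA$.

Let $\Gamma$ be a set of pairs $(A,x)$ that is null for the $\sigma$-finite measure $\P(\cA\in dA)\,\lambda_A(dx)$. By the preceding paragraph,
\[
\P\big((\cA,X)\in\Gamma\big)\le\P(\cG^c)\le\eps .
\]
Since $\eps$ can be taken arbitrarily small, the law of $(\cA,X)$ is absolutely continuous with respect to that measure. Its Radon--Nikodym derivative is the required conditional density.
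\end{proof}

\subsection{Proof of Theorem \ref{thm:smooth}}

As in \cite{DM}, we work with derivatives of $\phi$. The gain comes from keeping the decay of all the undifferentiated factors. Here $N<\infty$, so we may order the weights as $|T_1|\ge\dots\ge|T_N|>0$. Sums and products over weights run from $1$ to $N$, and $\lesssim$ hides deterministic constants.

Put $D(t):=\sup_{|\xi|\ge t}|\phi(\xi)|$. By Theorem \ref{thm:complex} and the Riemann--Lebesgue lemma, $D(t)<1$ for $t>0$ and $D(t)\to q$ as $t\to\infty$. The covariance matrix of $X$ is nonsingular, so for some $c>0$,
\begin{equation}\label{eq:gauss}
|\phi(\xi)|\le\exp\big(-c(1\wedge|\xi|^2)\big).
\end{equation}

\begin{lemma}\label{lem:theta}
Let $w_j:=\prod_{i\ne j}D(|T_i|R)$. If $R$ is large, then $\theta_l:=\E\sum_jw_j|T_j|^l<1$ for $0\le l\le k$.
\end{lemma}

\begin{proof}
By dominated convergence, $\theta_0\to\E[Nq^{N-1}]$ as $R\to\infty$, with $0^0=1$. This is the derivative of a supercritical generating function at $q$, so it is less than one.

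Next, let $X'(v)$ be new independent copies of $X$, and put $Y_v:=L(v)(X(v)-X'(v))$. Then $\sum_{|v|=n}Y_v$ is the difference of two variables with law $\mu$. Given $\cF_n$, the $Y_v$ are independent and symmetric. Inserting random signs and using Jensen's inequality, we get
\[
2^k\E|X|^k\ge\E\Big|\sum_{|v|=n}Y_v\Big|^k\ge\E\Big(\sum_{|v|=n}|Y_v|^2\Big)^{k/2}\ge m(k)^n\,\E|X_1-X_2|^k
\]
for all $n$. Hence $m(k)\le1$. Since $w_j<1$ on $\{N\ge2\}$, we have $\theta_k<1$. H\"older's inequality covers $0<l<k$.
\end{proof}

Define
\[
g_l(\xi):=\E\big[X^le^{-\imag\ip{\xi,X}}\big],\qquad G_l(\xi):=|\xi|^l|g_l(\xi)|,\qquad\tau(d\xi):=|\xi|^{-2}d\xi .
\]
The measure $\tau$ is invariant under multiplication by nonzero complex numbers, and $G_l(\xi)\lesssim|\xi|^l$.

\begin{lemma}\label{lem:G}
For $1\le l\le k$, the function $G_l$ is bounded and $\tau$-integrable.
\end{lemma}

\begin{proof}
We use induction on $l$. The multinomial formula gives
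\begin{equation}\label{eq:multi}
G_l(\xi)\le\E\sum_{l_1+\dots+l_N=l}\frac{l!}{l_1!\cdots l_N!}\prod_jG_{l_j}(\bar T_j\xi),\qquad G_0=|\phi| .
\end{equation}
Let $h_l(\xi)$ be the contribution of the terms with at least two nonzero $l_j$. Then $h_1=0$. We claim that $h_l$ is bounded and $\tau$-integrable for $l\ge2$ as well.

By the induction hypothesis, $G_*:=G_1^2+\sum_{i=2}^{l-1}G_i$ is $\tau$-integrable and $G_*(\xi)\lesssim1\wedge|\xi|^2$. With $t=|\xi|$, put
\[
u(t):=\sum_j\big(1\wedge|T_j|^2t^2\big),\qquad S(\xi):=\sum_jG_*(\bar T_j\xi)\lesssim u(t).
\]
Then $\sum_jG_1(\bar T_j\xi)\le(NS)^{1/2}$, and $\sum_jG_i(\bar T_j\xi)\le S$ for $2\le i<l$. By \eqref{eq:gauss}, the factors in \eqref{eq:multi} with $l_j=0$ have a product of at most $e^{-c(u-l)}$.

Consider the terms with exactly $r\ge2$ nonzero exponents, $s$ of which equal $1$. Since $r-s/2\ge1$ and $s\le k$, their sum is
\[
\lesssim N^{s/2}S^{r-s/2}e^{-cu}\lesssim N^{k/2}Se^{-cu/2}.
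\]
The function $Se^{-cu/2}$ is bounded by a constant. To integrate it, split $S$ into two parts. If $|T_j|t>1$, then $u(t)\ge j$. The remaining terms of $S$ sum to at most a constant times $\sum_{j:|T_j|t\le1}|T_j|^2t^2$, which equals $tu'(t)/2$ for almost every $t$. Hence
\[
\int Se^{-cu/2}\,d\tau\lesssim\sum_{j\ge1}e^{-cj/2}\int G_*\,d\tau+\int_0^\infty u'(t)e^{-cu(t)/2}\,dt\lesssim1 .
\]
As $\E[N^{k/2}]<\infty$, the claim follows.

Now take $R$ from Lemma \ref{lem:theta}, and define a positive operator by $PG(\xi):=\E\sum_jw_jG(\bar T_j\xi)$. By \eqref{eq:multi},
\[
G_l\le PG_l+\tilde h_l,\qquad\tilde h_l:=h_l+G_l\mathbf 1_{\{|\xi|\le R\}},
\]
and $\tilde h_l$ is bounded and $\tau$-integrable. Moreover, $P^nG_l(\xi)\lesssim\theta_l^n|\xi|^l\to0$. Therefore $G_l\le\sum_{n\ge0}P^n\tilde h_l$. The operator $P$ has norm at most $\theta_0<1$, both for the supremum norm and on $L^1(\tau)$. This completes the induction.
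\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
The function $g_k$ is bounded, and $\int|\xi|^{k-2}|g_k(\xi)|\,d\xi=\int G_k\,d\tau<\infty$. It is the Fourier transform of $z^k\mu(dz)$, so this measure has a density in $C^{k-2}(\C)$. Divide by $(1-q)z^k$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sharp}}

Both examples have $T_j=\Theta/N$ for $j\le N$, where $\Theta$ and $N\ge n_0$ are independent. Here $\Theta\ne0$ is not a.s.\ real, $\E\Theta=1$, and $\E|\Theta|^k<\infty$, with $k=2$ in (a). By the Marcinkiewicz--Zygmund inequality,
\[
\|Z_{n+1}-1\|_k\le\|\Theta-1\|_k+c_k\|\Theta\|_k\,n_0^{-1/2}\|Z_n-1\|_k ,
\]
where $c_k$ depends only on $k$. So $Z_n$ converges in $L^k$ if $n_0$ is large. For large $n_0$ we also have $m(1)=\E|\Theta|>1>m(2)$, which provides $\alpha$. The limit $Z$ is not constant, so it is full and has a density $f$ by Theorem \ref{thm:complex}. It satisfies $Z\eqdist\Theta N^{-1}\sum_{j\le N}Z(j)$, with i.i.d.\ copies $Z(j)$ of $Z$.

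\medskip
\noindent\emph{(a)} Let $\Theta$ have a dense set of atoms, and let $\P(N\ge n)=\log n_0/\log n$ for $n\ge n_0$. If $z$ is an atom, Chebyshev's inequality gives
\[
\P(|Z-z|\le r)\ge\tfrac12\,\P(\Theta=z)\,\P\big(N\ge2|z|^2r^{-2}\,\E|Z-1|^2\big).
\]
The right side is of order $1/\log(1/r)$ as $r\downarrow0$. If $f$ were in $L^p$ near $z$, the left side would be $O(r^{2-2/p})$ by H\"older's inequality.

\medskip
\noindent\emph{(b)} Let $\Theta$ be uniform on $\{1\pm\imag\}$, and let $\P(N=n)=\kappa n^{-1-k/2}$ for $n\ge n_0$, where $n_0>4k$. Let $\phi$ and $D$ refer to $Z$. Then $D(t)\le\E[D(t/N)^N]$, so
\[
t^{1/2}D(t)\le\E\big[N^{1/2}D(t/N)^{N-1}\big]\sup_{s\le t}s^{1/2}D(s).
\]
The expectation tends to zero as $t\to\infty$, by dominated convergence. Hence $D(t)=O(t^{-1/2})$.

Let $\phi_0$ be the characteristic function of $Z-1$, and put $\Psi(\zeta):=\E[\phi_0(\zeta/N)^N]$. Then
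\begin{equation}\label{eq:phiPsi}
\phi(\xi)=\tfrac12\sum_{z=1\pm\imag}e^{-\imag\ip{\xi,z}}\,\Psi(\bar z\xi).
\end{equation}
Let $\zeta$ range over a compact subset of $\C\setminus\{0\}$, and split $\Psi(t\zeta)$ according to the value $n$ of $N$. The values $n\le\sqrt t$ contribute at most $D(\sqrt t\,|\zeta|)^{n_0}=o(t^{-k})$. By \eqref{eq:gauss}, the values $\sqrt t<n<t|\zeta|$ contribute at most $e^{-c\sqrt t}$. For the remaining values, $|\phi_0(t\zeta/n)|^n\le e^{-c|\zeta|^2t^2/n}$. Put $n=xt^2$ and $\sigma^2(\zeta):=\operatorname{Var}\ip{\zeta,Z}>0$. The central limit theorem and dominated convergence of the Riemann sums give
\[
t^k\Psi(t\zeta)\to J(\zeta):=\kappa\int_0^\infty x^{-1-k/2}e^{-\sigma^2(\zeta)/(2x)}\,dx\in(0,\infty),
\]
and the convergence is bounded on the compact set.

Take a smooth function $\chi\ge0$, not identically zero, with compact support in $\C\setminus\{0\}$. Put $\omega(z):=\int\chi(\zeta)e^{-\imag\ip{\zeta,z}}d\zeta$ and $z_0:=1+\imag$. By \eqref{eq:phiPsi}, and by the Riemann--Lebesgue lemma for the term $z=1-\imag$,
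\[
t^k\,\E\,\omega\big(t(Z-z_0)\big)=t^k\int\chi(\zeta)e^{\imag t\ip{\zeta,z_0}}\phi(t\zeta)\,d\zeta\ \to\ \tfrac12\int\chi(\zeta)J(\bar z_0\zeta)\,d\zeta>0 .
\]
On the other hand, $\omega$ is a Schwartz function all of whose moments vanish. If $f$ were $C^{k-2}$ near $z_0$, Taylor's formula would give
\[
\E\,\omega\big(t(Z-z_0)\big)=t^{-2}\int\omega(y)f(z_0+y/t)\,dy=o(t^{-k}),
\]
a contradiction. \qed

\end{document}
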